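\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\relu}{ReLU}

\title{A Sharp Reach Threshold for Learning under the Manifold Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reach of a manifold measures how gently it bends and how far it stays from itself. Kiani, Wang and Weber (NeurIPS 2024) showed that neural networks can be hard to learn on low-dimensional manifolds in $[0,1]^n$ of reach $n^{\alpha}$ with $\alpha<1/2$, and are easy to learn when the reach is $\omega(\sqrt n)$. They left open the case of reach $\Theta(\sqrt n)$.

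We show that this case contains a sharp threshold. There is a constant $c^*$, with $0.265<c^*<0.295$, that separates two behaviors. For $c<c^*$, there are explicit closed curves of reach $c\sqrt n$ on which networks with one hidden layer have statistical query complexity $2^{\Omega(n)}$, and are hard to learn if local pseudorandom generators exist. For $c>c^*$, the nearest neighbor rule learns in polynomial time on every connected manifold of constant dimension and reach $c\sqrt n$. For data in the Euclidean unit ball, the threshold is exactly $1/\sqrt2$.
\end{abstract}

\section{Introduction}

The \emph{manifold hypothesis} says that high-dimensional data lies on a low-dimensional manifold. In this paper, a \emph{manifold} is a compact, connected, smooth submanifold $M$ of $\R^n$, possibly with boundary. Two parameters describe how simple it is:
\begin{itemize}
\item Its \emph{dimension} $d$, which stays constant as $n$ grows.
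\item Its \emph{reach}~\cite{Fed59}, the largest $\tau$ so that every point at distance less than $\tau$ from $M$ has a unique nearest point in $M$.
\end{itemize}
A learner sees examples $(x,f(x))$, where $x$ is drawn from a distribution on $M$ and $f$ is an unknown ReLU network. It \emph{learns to error $\varepsilon$} if, with probability at least $3/4$, it outputs a function $g$ with $\E_x(g(x)-f(x))^2\le\varepsilon$. We ask how large the reach must be to guarantee that learning is easy.

Two curves in $[0,1]^n$ show the tension. The first repeats the pair $\frac12(1+\cos t,1+\sin t)$ in all coordinates. It is a circle of reach $\sqrt{n/8}$, and it is so short that one can learn on it by memorizing examples. The second follows a Gray code through the cube and rounds off the corners. It visits $2^n$ orthants, so it can carry a hard Boolean problem, but its reach is $O(1)$.

Kiani, Wang and Weber~\cite{KWW24} obtained a trade-off between these two examples. For each $\alpha<1/2$ they built a curve of reach about $n^\alpha$ that visits about $2^{n^{1-2\alpha}}$ orthants. On it they proved a $2^{n^{\Omega(1)}}$ lower bound in the statistical query (SQ) model, as well as cryptographic hardness. They also showed that learning is easy at reach $\omega(\sqrt n)$. Their trade-off gives nothing at $\alpha=1/2$, and they pose learnability at reach $\Theta(\sqrt n)$ as an open question~\cite[Section 3]{KWW24}.

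Our main result answers this question. Both behaviors occur, and a single constant separates them. Let $\mathcal N_n$ be the class of ReLU networks on $\R^n$ with one hidden layer of at most $n$ units, and with weights and biases of magnitude at most $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c^*$, with
\[
0.265<\frac{3}{\sqrt{128}}\le c^*\le\frac{3}{\sqrt{104}}<0.295,
\]
so that the following holds for every fixed $d\ge1$ and $c>0$.
\begin{enumerate}
\item Suppose that $c<c^*$. For all large $n$ there is an explicit $d$-dimensional manifold $M_n\subseteq[0,1]^n$ of reach at least $c\sqrt n$ with the following properties. (For $d=1$ it is a closed curve of length $2^{\Omega(n)}$.)
\begin{enumerate}
\item Any SQ algorithm that learns $\mathcal N_n$ to error $1/2$ under the uniform distribution on $M_n$ makes $2^{\Omega(n)}$ queries or uses tolerance $2^{-\Omega(n)}$.
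\item If local pseudorandom generators with polynomial stretch exist (Assumption~\ref{as:prg}), no polynomial-time algorithm learns $\mathcal N_n$ to error $1/100$ under this distribution.
\end{enumerate}
\item Suppose that $c>c^*$. Every $d$-dimensional manifold $M\subseteq[0,1]^n$ of reach at least $c\sqrt n$ has intrinsic diameter $O(\sqrt n)$. Under any distribution on $M$, the nearest neighbor rule learns ReLU networks of constant depth, polynomial width and polynomially bounded weights to error $\varepsilon$ in time $(n/\varepsilon)^{O(d)}$.
\end{enumerate}
The implied constants may depend on $c$.
\end{theorem}

The other common normalization places the data in the unit ball. There we find the threshold exactly, and we also decide what happens at the threshold.

\begin{theorem}\label{thm:ball}
Fix $d\ge1$ and $\tau>0$, and consider $d$-dimensional manifolds of reach at least $\tau$ in the Euclidean unit ball of $\R^n$.
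\begin{enumerate}
\item If $\tau<1/\sqrt2$, there are explicit such manifolds with all the properties in Item 1 of Theorem~\ref{thm:main}.
\item If $\tau\ge1/\sqrt2$, the learning guarantee in Item 2 of Theorem~\ref{thm:main} holds on every such manifold. If $\tau>1/\sqrt2$, the intrinsic diameter is bounded in terms of $\tau$ alone.
\end{enumerate}
\end{theorem}

\begin{remark}[What is not determined]
For the cube, Definition~\ref{def:rope} characterizes $c^*$ by an extremal problem, but we do not know its exact value or the behavior at $c=c^*$. For $d\ge2$, our hard manifold is the product of a curve and a disk, so it has a boundary. If boundaries are forbidden, one can use the product of $d$ hard curves, each on $\lfloor n/d\rfloor$ coordinates. The reach of a product is the least reach of a factor, so this gives hardness for all $c<c^*/\sqrt d$. This is still reach $\Theta(\sqrt n)$, but we do not claim that this constant is sharp.
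\end{remark}

The exponent in our lower bound has the right order.

\begin{observation}[Optimality of the exponent]
Fix $d$ and $c,\varepsilon>0$. On any given $d$-dimensional manifold of reach at least $c\sqrt n$ in $[0,1]^n$, the class $\mathcal N_n$ can be learned to error $\varepsilon$ with $2^{O(n)}$ statistical queries of tolerance $2^{-O(n)}$.
\end{observation}
\begin{proof}
By a volume bound, a maximal $2c\sqrt n$-separated subset of the manifold has $2^{O(n)}$ points. Lemma~\ref{lem:blw} and Claim~\ref{cl:cover} below then partition the manifold into $2^{O(n)}$ cells, on each of which every $f\in\mathcal N_n$ varies by $o(1)$. Two queries per cell estimate its probability and, unless that is negligible, its average label.
\end{proof}

\subsection{Related Work}

The closest work is~\cite{KWW24}. We keep two of its ideas: a Boolean problem is placed on coordinates that are almost always Boolean, and the easy case is solved by interpolating between examples. Once the curve is built, our hardness proofs adapt the SQ lower bound for parities~\cite{Kea98,BFJ94} and the reduction of Daniely and Vardi~\cite{DV21}. Our contribution is the geometry.

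Long thick curves have been studied as ropes on the two-dimensional sphere~\cite{GM11} and as analog codes on flat tori~\cite{CTC13}. Their discrete counterparts are the robust Gray codes of Lolck and Pagh~\cite{LP24}, which move between the codewords of an error-correcting code one bit at a time. Con, Fathollahi, Gabrys, Wootters and Yaakobi~\cite{CFG24} do this with a concatenated code. Every intermediate word then consists of a prefix of one codeword and a suffix of the previous one, with at most one damaged block. We use this structure in Section~\ref{sec:inter}.

\subsection{Technical Overview}

Roughly, a curve has reach $\tau$ if its curvature is at most $1/\tau$ and points that are far apart along it are at distance at least $2\tau$ (cf.~\cite{LSDR99}). We define the threshold $\tau^*$ as the supremum of the $\tau$ for which arbitrarily long arcs satisfy these conditions approximately. The dimension of the ambient space is unrestricted in this definition. Above $\tau^*$, shortest paths in a manifold are short, and so the manifold has a small cover. The main work is below $\tau^*$.

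\paragraph{From long to exponentially long.}
We take one arc of large constant length and cut it into $q$ well-separated segments. These play the role of an inner code. We split the coordinates into blocks, and let each block run along the segment named by one symbol of an outer codeword. At the end of its segment, a block jumps to the segment named by the next codeword.

\paragraph{Staggering the jumps.}
Simultaneous jumps would lose a constant factor in the reach, and the threshold would not be sharp. We therefore let the blocks jump in turn, so that only a small fraction are jumping at any time. Squared speed, squared acceleration and squared distance are all averages over blocks. Hence the new curve has almost the reach of the original arc, and it is exponentially long.

\paragraph{Locating the threshold.}
A Plotkin-type average shows that a long curve of reach $\tau$ has mean squared norm at least about $2\tau^2$. In the ball, this is the only obstruction. In the cube, a large norm forces the coordinates to stay near the ends of their range, and an integral inequality shows that this costs curvature. In both cases our lower bounds come from waves of random frequency.

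Section~\ref{sec:defs} gives the construction and Section~\ref{sec:alg} gives the learning algorithm. Section~\ref{sec:analysis} contains the analysis, and Section~\ref{sec:last} proves the two theorems.

\section{Definitions and Construction}\label{sec:defs}

\subsection{Notation and basic facts}

For $x\in\R^m$ we use the normalized norm $\|x\|^2=\frac1m\sum_i x_i^2$. Until Section~\ref{sec:last}, all distances, lengths and reaches refer to this norm. We write $K_m$ for one of the two bodies
\[
Q_m=[-1,1]^m,\qquad B_m=\{x\in\R^m:\|x\|\le1\}.
\]
In both cases $K_m$ is convex, contains $Q_m$ and has diameter $2$. Also, $K_m\times K_{m'}\subseteq K_{m+m'}$.

Let $d_A(a,b)$ be the infimum of the lengths of paths from $a$ to $b$ inside a set $A$. Define
\[
h_\tau(u)=2\tau\sin\left(\frac{\min\{u,\pi\tau\}}{2\tau}\right).
\]
This function is nondecreasing in $u$, and equals $2\tau$ for $u\ge\pi\tau$. We use two known results.

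\begin{lemma}[{\cite[Theorem 1]{BLW19}}]\label{lem:blw}
The reach of a closed set $A$ is the supremum of the $r>0$ so that $d_A(a,b)\le2r\arcsin(\|a-b\|/2r)$ for all $a,b\in A$ with $\|a-b\|<2r$. Equivalently, $\reach(A)\ge\tau$ if and only if $\|a-b\|\ge h_\tau(d_A(a,b))$ for all $a,b\in A$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 4.18]{Fed59}}]\label{lem:federer}
If $\reach(A)\ge\tau$ and $a,b\in A$, then $b-a$ is within distance $\|b-a\|^2/(2\tau)$ of the tangent cone of $A$ at $a$.
\end{lemma}

We also need the following classical comparison with a circle.

\begin{lemma}\label{lem:schur}
Let $\gamma$ be a unit-speed $C^2$ curve in a Hilbert space with $\|\gamma''\|\le1/\tau$. If $|s-t|\le\pi\tau$, then $\|\gamma(s)-\gamma(t)\|\ge h_\tau(|s-t|)$.
\end{lemma}
\begin{proof}
Let $t_0=(s+t)/2$ and $u=|s-t|$. The angle between $\gamma'(t_0+a)$ and $\gamma'(t_0)$ is at most $|a|/\tau$. So the chord has a component along $\gamma'(t_0)$ of at least $\int_{-u/2}^{u/2}\cos(a/\tau)\,da=h_\tau(u)$.
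\end{proof}

The next definition is an approximate form of reach that behaves well under averaging.

\begin{definition}[Ropes and the threshold]\label{def:rope}
A \emph{$(\tau,\eta)$-rope} is a smooth map $\gamma:[0,\ell]\to K_m$ so that for all $s,t$:
\begin{itemize}
\item[(R1)] $\big|\,\|\gamma'(t)\|^2-1\big|\le\eta$;
\item[(R2)] $\|\gamma''(t)\|^2\le\tau^{-2}+\eta$;
\item[(R3)] $\|\gamma(s)-\gamma(t)\|^2\ge h_\tau(|s-t|)^2-\eta$.
\end{itemize}
A \emph{closed} rope is defined in the same way on $\R/\ell\Z$, with $|s-t|$ the distance on this circle. We call $\tau\in(0,1]$ \emph{feasible} if, for all $\eta,\ell>0$, there is a $(\tau,\eta)$-rope $[0,\ell]\to K_m$ for some $m$. The \emph{threshold} $\tau^*=\tau^*(K)$ is the supremum of the feasible values.
\end{definition}

\begin{lemma}\label{lem:cert}
For $0<\tau<\sigma\le1$ there is an $\eta_0\in(0,1/2]$ so that every closed $(\sigma,\eta_0)$-rope is an embedded curve of reach at least $\tau$.
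\end{lemma}
\begin{proof}
By strict concavity of the sine, $h_\sigma(\pi\tau)>2\tau$. So we can choose $\eta_0$ with
\[
\frac{\sqrt{\sigma^{-2}+\eta_0}}{1-\eta_0}\le\frac1\tau
\qquad\text{and}\qquad
h_\sigma\Big(\frac{\pi\tau}{1+\eta_0}\Big)^2-\eta_0\ge4\tau^2.
\]
The curvature of the rope $\gamma$ is at most $\|\gamma''\|/\|\gamma'\|^2\le1/\tau$. Fix $s\ne t$, and let $u$ be the length of the shorter of the two arcs between them. If $u\le\pi\tau$, Lemma~\ref{lem:schur} gives $\|\gamma(s)-\gamma(t)\|\ge h_\tau(u)$. If $u>\pi\tau$, then $|s-t|\ge\pi\tau/(1+\eta_0)$ by (R1), and (R3) gives $\|\gamma(s)-\gamma(t)\|\ge2\tau=h_\tau(u)$. Thus $\gamma$ is injective, $u$ is the intrinsic distance in its image, and Lemma~\ref{lem:blw} applies.
\end{proof}

\subsection{Base curve}

\paragraph{Ingredients.}
Fix $d$ and $0<\tau<\tau^*$. Choose a feasible $\sigma>\tau$, and take $\eta_0$ from Lemma~\ref{lem:cert}. Let $\eta\le1/5$ be a small constant, to be chosen in Proposition~\ref{prop:manifold}. Let $\theta:\R\to[0,1]$ be the standard smooth step function, which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

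We need an outer code. There are constants $q$ and $R>0$, depending only on $\eta$, with the following property. For all large $N$ there is a code in $\{0,\ldots,q-1\}^N$ with at least $2^{RN}$ codewords and a polynomial-time encoder, in which distinct codewords agree in at most $\eta N$ positions. For instance, one can concatenate a Reed--Solomon code with a greedily chosen inner code; see~\cite{GRS}.

\paragraph{Segments.}
Let $H=\lceil1/\eta\rceil\ge5$. Since $\sigma$ is feasible, there is a $(\sigma,\eta)$-rope $\gamma:[0,2qH]\to K_m$ for some constant $m$. We may assume that its coordinates are polynomials with rational coefficients. To see this, start from a $(\sigma,\eta/2)$-rope, shrink it slightly toward the origin, and approximate it in $C^2$. For each symbol $a\in\{0,\ldots,q-1\}$, define the segment
\[
\gamma_a(u)=\gamma(2aH+u),\qquad 0\le u\le H+1.
\]
The parameters of different segments differ by at least $H-1\ge\pi\sigma$. So (R3) gives
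\begin{equation}\label{eq:far}
\|\gamma_a(u)-\gamma_{a'}(u')\|^2\ge4\sigma^2-\eta\qquad\text{whenever }a\ne a'.
\end{equation}

\paragraph{Sizes.}
For large $n$, set
\[
N=\lfloor(1-\eta)n/m\rfloor,\qquad \delta=\min\{\eta/4,\ R/(4m)\},\qquad k=\lfloor\delta n\rfloor,\qquad T=4^kH.
\]
Then $2k\le RN$ and $2k+d-1\le n-Nm\le2\eta n$. Let $w_0,\ldots,w_{4^k-1}$ be the first $4^k$ codewords of the outer code, with indices taken modulo $4^k$.

\subsection{Intermediate curve}\label{sec:inter}

The first $Nm$ coordinates form $N$ blocks. Block $i$ runs on a clock that is delayed by $iH/N$.

\begin{definition}\label{def:W}
For $i\in\{0,\ldots,N-1\}$ and $t\in\R/T\Z$, write $t-iH/N=jH+u$ with $j\in\Z/4^k\Z$ and $0\le u<H$. Set
\[
W_i(t)=\begin{cases}
(1-\theta(u))\,\gamma_{w_{j-1}[i]}(H+u)+\theta(u)\,\gamma_{w_j[i]}(u)&\text{if }u<1,\\
\gamma_{w_j[i]}(u)&\text{if }u\ge1.
\end{cases}
\]
We call $j$ the \emph{epoch} of block $i$ at time $t$, and $w_j[i]$ its \emph{symbol}. The block is \emph{jumping} if $u<1$.
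\end{definition}

Each $W_i$ is smooth, and it lies in $K_m$ by convexity.

\begin{observation}\label{obs:hybrid}
At any time, the blocks are in at most two different epochs, and at most $2\eta N$ blocks are jumping.
\end{observation}
\begin{proof}
At time $jH+u$ with $0\le u<H$, the blocks with $iH/N\le u$ are in epoch $j$ and the rest are in epoch $j-1$. The delays are equally spaced modulo $H$, so at most $N/H+1\le2\eta N$ of them fall in any window of length $1$.
\end{proof}

\subsection{The final manifold}

We now add $2k$ slowly changing coordinates, which will carry the learning problem. Let $v=\lfloor k^{1/3}\rfloor$. For $b\in\{0,\ldots,2^k-1\}$, let $z_b\in\{\pm1\}^k$ be the binary expansion of $b$. Let $\pi_b$ be the permutation of $\{1,\ldots,v\}$ with lexicographic rank $b\bmod v!$. Let $p_b\in Q_{2k}$ consist of $z_b$, then the $v^2$ entries $\mathbf 1[\pi_b(i)=j]$, and then zeros.

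\begin{definition}\label{def:M}
For $t\in\R/T\Z$, write $t=b\cdot2^kH+u$ with $b\in\Z/2^k\Z$ and $0\le u<2^kH$. We call $b$ the \emph{era} of $t$, and we call $t$ \emph{stable} if $u\ge1$. Let $Z(t)=(1-\theta(u))p_{b-1}+\theta(u)p_b$, and define
\[
\Gamma(t)=\big(W_0(t),\ldots,W_{N-1}(t),Z(t),0,\ldots,0\big)\in K_n.
\]
The manifold $M\subseteq K_n$ is obtained from the image of $\Gamma$ by letting the last $d-1$ coordinates range over the disk $\{y\in\R^{d-1}:\sum_i y_i^2\le1\}$.
\end{definition}

The base curve does not depend on $n$. So $\Gamma(t)$ and $\Gamma'(t)$ can be evaluated in polynomial time, and this is what we mean by \emph{explicit}. We count operations on real numbers at unit cost.

\begin{proposition}\label{prop:manifold}
If $\eta$ is small enough in terms of $\sigma$ and $\tau$, then $\Gamma$ is a closed $(\sigma,\eta_0)$-rope. Consequently, $\Gamma$ is an embedded curve of length at least $T/2=2^{\Omega(n)}$, and $M$ is a $d$-dimensional manifold of reach at least $\tau$.
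\end{proposition}
\begin{proof}
The squared norm of a concatenation is the average of the squared norms of its parts, weighted by their sizes. The coordinates outside the blocks $W_i$ have weight at most $2\eta$.

\emph{Speed and acceleration.} We have $\|\gamma'\|\le2$ and $\|\gamma''\|\le2/\sigma$, and the bodies have diameter $2$. So the squared norms of $W_i',W_i'',Z',Z''$ are at most a constant $\Lambda$ that depends only on $\sigma$ and $\theta$. A block that is not jumping satisfies (R1) and (R2) with parameters $(\sigma,\eta)$. By Observation~\ref{obs:hybrid}, all other coordinates have weight at most $4\eta$. Hence
\[
\big|\,\|\Gamma'\|^2-1\big|\le\eta+4\eta(\Lambda+1),\qquad
\|\Gamma''\|^2\le\sigma^{-2}+\eta+4\eta\Lambda.
\]

\emph{Distances.} Fix times $s$ and $t$. Call a block \emph{bad} if it is jumping at one of these times, or if its two epochs differ but its two symbols agree. At most $4\eta N$ blocks are bad for the first reason. By Observation~\ref{obs:hybrid}, at most four pairs of epochs occur. Two distinct codewords agree in at most $\eta N$ positions, so at most $4\eta N$ blocks are bad for the second reason. For a block $i$ that is not bad, there are two cases.
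\begin{enumerate}
\item \textbf{The epochs are equal.} Then $W_i(s)=\gamma_a(u)$ and $W_i(t)=\gamma_a(u')$ for one symbol $a$, and $s-t\equiv u-u'\pmod T$. So $|u-u'|\ge|s-t|$, and (R3) for $\gamma$ gives
\[
\|W_i(s)-W_i(t)\|^2\ge h_\sigma(|s-t|)^2-\eta.
\]
\item \textbf{The epochs differ.} Then the symbols differ. Since $h_\sigma\le2\sigma$, the same bound follows from~\eqref{eq:far}.
\end{enumerate}
The blocks that are not bad have weight at least $1-10\eta$, and $h_\sigma^2\le4$. Therefore
\[
\|\Gamma(s)-\Gamma(t)\|^2\ge h_\sigma(|s-t|)^2-41\eta.
\]

It now suffices to take $\eta\le\eta_0/(41+4\Lambda)$. Lemma~\ref{lem:cert} shows that $\Gamma$ is embedded with reach at least $\tau$, and (R1) bounds its length from below. Nearest points in a product are found factor by factor, and the disk is convex. So $M$ also has reach at least $\tau$.
\end{proof}

\begin{observation}\label{obs:measure}
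Let $x$ be a uniformly random point of $M$, and let $t$ be its time parameter. Each era has probability at most $2\cdot2^{-k}$, and $t$ is stable with probability at least $1-2^{-k}$.
\end{observation}
\begin{proof}
The density of $t$ is proportional to $\|\Gamma'(t)\|$, and $\|\Gamma'(t)\|^2\in[1/2,3/2]$. So this density is at most twice the uniform density on $\R/T\Z$. The unstable times form a $2^{-k}/H$ fraction of the circle.
\end{proof}

\section{Learning Algorithm}\label{sec:alg}

Above the threshold we use the nearest neighbor rule, which needs no knowledge of the manifold.
\begin{enumerate}
\item Draw examples $(x_1,f(x_1)),\ldots,(x_\nu,f(x_\nu))$.
\item On input $x$, output $f(x_i)$ for an $x_i$ that is closest to $x$.
\end{enumerate}

\begin{lemma}\label{lem:nn}
Let $f$ be $L$-Lipschitz on $M\subseteq K_n$, and let $\varepsilon\le1$. Suppose that $M$ is covered by $A$ balls of diameter at most $\varepsilon/(3L)$. If $\nu\ge32L^2A/\varepsilon$, the rule learns $f$ to error $\varepsilon$ under any distribution on $M$.
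\end{lemma}
\begin{proof}
Turn the cover into a partition, whose cells have probabilities $\lambda_1,\ldots,\lambda_A$. A fresh point lands in a cell with no example with probability $\sum_j\lambda_j(1-\lambda_j)^\nu\le A/\nu$. In that case the squared error is at most $4L^2$, and otherwise it is at most $\varepsilon^2/9$. The expected error is thus at most $\varepsilon/4$, and Markov's inequality finishes the proof.
\end{proof}

\section{Analysis}\label{sec:analysis}

\subsection{Small covers above the threshold}

In this subsection, $M\subseteq K_n$ is any $d$-dimensional manifold of reach at least $\tau$, where $\tau\le1$. We begin with the standard fact that shortest paths have bounded curvature. We include a proof because $M$ may have a boundary.

\begin{claim}\label{cl:geodesic}
If $\gamma$ is a unit-speed shortest path in $M$, then $\gamma'$ is Lipschitz and $\|\gamma''\|\le1/\tau$ almost everywhere.
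\end{claim}
\begin{proof}
By Lemma~\ref{lem:blw} and the inequality $\sin^2x\ge x^2-x^4/3$, for $0\le u\le\pi\tau$ we have
\begin{equation}\label{eq:chord}
\|\gamma(t+u)-\gamma(t)\|^2\ge u^2-\frac{u^4}{12\tau^2}.
\end{equation}
For $2u\le\pi\tau$, the parallelogram law then gives
\[
\|\gamma(t+u)-2\gamma(t)+\gamma(t-u)\|^2\le4u^2-\|\gamma(t+u)-\gamma(t-u)\|^2\le\frac{4u^4}{3\tau^2}.
\]
So the second difference quotients are bounded, and $\gamma'$ exists and is Lipschitz. At any $t$ where $\gamma'$ is differentiable,
\[
u^2-\|\gamma(t+u)-\gamma(t)\|^2=\frac12\int_0^u\!\!\int_0^u\|\gamma'(t+a)-\gamma'(t+b)\|^2\,da\,db=\frac{\|\gamma''(t)\|^2}{12}u^4+o(u^4).
\]
Comparing this with~\eqref{eq:chord} proves the claim.
\end{proof}

\begin{claim}\label{cl:diam}
If $\tau>\tau^*$, the intrinsic diameter of $M$ is bounded in terms of $\tau$ alone.
\end{claim}
\begin{proof}
Since $\tau$ is not feasible, there are $\eta,\ell>0$ so that no $(\tau,\eta)$-rope on $[0,\ell]$ exists in any dimension. Suppose that the intrinsic diameter is at least $\ell+2$. By compactness, there is a unit-speed shortest path $\gamma:[-1,\ell+1]\to M$. By Lemma~\ref{lem:blw}, it satisfies (R3) with no error.

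Convolve $\gamma$ with a narrow smooth probability density. The result lies in $K_n$ by convexity, and it satisfies (R2) by Claim~\ref{cl:geodesic}. As the density narrows, the result converges to $\gamma$ in $C^1$ on $[0,\ell]$. So it eventually satisfies (R1) and (R3) as well, a contradiction.
\end{proof}

\begin{claim}\label{cl:cover}
Suppose that every point of $M$ is within intrinsic distance $\Delta$ of one of $J$ given points. Then for every $\rho\in(0,1]$, $M$ is covered by $J(2/\rho)^{Cd}$ balls of diameter at most $\rho$, where $C$ depends only on $\Delta/\tau$.
\end{claim}
\begin{proof}
All balls in this proof are closed balls of $\R^n$ with centers in $M$. We first show that, for $r\le\tau/4$, the part of $M$ in a ball of radius $r$ is covered by $9^d$ balls of radius $r/2$.

Take a maximal subset of this part with pairwise distances greater than $r/2$. By Lemma~\ref{lem:federer}, its points are within $r/8$ of the $d$-dimensional tangent plane at the center. Their projections to this plane are therefore more than $r/4$ apart, and they lie in a disk of radius $r$. Comparing volumes shows that there are at most $9^d$ of them. By maximality, the balls of radius $r/2$ around these points form a cover.

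Now fix one of the $J$ points. By induction on $j$, the points within intrinsic distance $j\tau/8$ of it are covered by $9^{dj}$ balls of radius $\tau/8$. For the inductive step, double the radii and apply the bound above. We stop at $j=\lceil8\Delta/\tau\rceil$. Finally, we halve the radii $\lceil\log_2(1/\rho)\rceil$ more times, at the cost of a factor $9^d$ each time.
\end{proof}

\subsection{Hardness below the threshold}

In this subsection, $M$ is the manifold of Definition~\ref{def:M}, and $x$ is uniform on $M$. Let $G$ be the event that the time parameter of $x$ is stable. On this event, the $Z$-coordinates of $x$ equal $p_b$, where $b$ is the era.

\subsubsection{Statistical queries}

An SQ algorithm with tolerance $\xi$ does not see examples. Instead, it submits functions $\varphi:\R^n\times\R\to[-1,1]$, and for each one it receives a number within $\xi$ of $\E\varphi(x,f(x))$.

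\begin{claim}\label{cl:sq}
For large $n$, no SQ algorithm with at most $2^{k/4}$ queries and tolerance $\xi=2^{-k/4}$ learns $\mathcal N_n$ on $M$ to error $1/2$.
\end{claim}
\begin{proof}
Let $z=z(x)$ denote the first $k$ of the $Z$-coordinates. For $S\subseteq\{1,\ldots,k\}$, put $\ell_S=\sum_{i\in S}(1-z_i)/2$ and
\[
f_S(x)=1-2\relu(\ell_S)+4\sum_{j=1}^{k-1}(-1)^{j+1}\relu(\ell_S-j).
\]
This network is in $\mathcal N_n$, and it takes values in $[-1,1]$ on $M$. On the event $G$ it equals the parity $\chi_S(z)=\prod_{i\in S}z_i$.

For a function $g:M\to[-1,1]$, call $S$ \emph{heavy for $g$} if $|\E[\mathbf 1_G\,g\,f_S]|>\xi/2$. These expectations are the Fourier coefficients of the function
\[
\zeta\mapsto2^k\,\E\big[\mathbf 1_G\,g\,\mathbf 1[z=\zeta]\big]
\]
on $\{\pm1\}^k$. This function is bounded by $2$, by Observation~\ref{obs:measure}. By Parseval's identity, at most $16/\xi^2=16\cdot2^{k/2}$ sets are heavy for $g$.

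Given a query $\varphi$, write $\varphi(x,y)=\varphi_0(x)+y\varphi_1(x)$ for $y=\pm1$, so that $|\varphi_1|\le1$. If $S$ is not heavy for $\varphi_1$, then
\[
\big|\E\varphi(x,f_S(x))-\E[\mathbf 1_G\,\varphi_0]\big|\le\xi/2+2^{-k}\le\xi.
\]
Let the oracle give the answer $\E[\mathbf 1_G\,\varphi_0]$ whenever it is valid. This answer does not depend on $S$.

Fix the coins of the algorithm, and run it on these answers. Let $g$ be its output, clipped to $[-1,1]$; clipping can only reduce the error. All but a $32\cdot2^{-k/4}$ fraction of the sets $S$ are heavy neither for $g$ nor for any $\varphi_1$ in this run. For such an $S$, the run with target $f_S$ is the same run, and
\[
\E(g-f_S)^2\ge\Pr[G]-2\,\E[\mathbf 1_G\,g\,f_S]\ge1-2^{-k}-\xi>1/2.
\]
Averaging over the coins gives an $S$ for which the success probability is at most $32\cdot2^{-k/4}$.
\end{proof}

\subsubsection{Polynomial-time algorithms}

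We use the following assumption from~\cite[Section 2.2]{DV21}.

\begin{assumption}\label{as:prg}
For every constant $s>1$ there are a constant $\kappa$ and a predicate $P:\{0,1\}^\kappa\to\{0,1\}$ so that the following holds as $v\to\infty$. Let $e_1,\ldots,e_{v^s}$ be independent uniform $\kappa$-tuples of distinct elements of $\{1,\ldots,v\}$, and let $y\in\{0,1\}^v$ be uniform. Given the tuples, no probabilistic polynomial-time algorithm distinguishes $(P(y_{e_i}))_{i\le v^s}$ from a uniform string with advantage more than $1/3$.
\end{assumption}

\begin{claim}\label{cl:crypto}
Under Assumption~\ref{as:prg}, no polynomial-time algorithm with efficiently evaluable output learns $\mathcal N_n$ on $M$ to error $1/100$.
\end{claim}
\begin{proof}
Suppose that such a learner exists, and that it uses at most $n^a$ examples. Take $\kappa$ and $P$ for $s=3a+2$. Given a large $v$, choose $n=\Theta(v^3)$ with $\lfloor k^{1/3}\rfloor=v$. Let $E_{ij}(x)$ be the coordinate of $x$ that holds $\mathbf 1[\pi_b(i)=j]$. For $y\in\{0,1\}^v$, define
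\[
f_y(x)=\sum_{\beta\in P^{-1}(1)}\relu\Big(\sum_{i=1}^{\kappa}\ \sum_{j:\,y_j=\beta_i}E_{ij}(x)-(\kappa-1)\Big).
\]
Then $f_y\in\mathcal N_n$, and on the event $G$ we have $f_y(x)=P(y_{\pi_b(1)},\ldots,y_{\pi_b(\kappa)})$.

The distinguisher turns each tuple $e$ and its challenge bit into an example, as follows.
\begin{enumerate}
\item Extend $e$ to a uniformly random permutation $\pi$, and choose a uniform $b$ with $\pi_b=\pi$.
\item Choose a uniform stable time $t$ in era $b$, and keep it with probability $\|\Gamma'(t)\|/2\in[1/4,1]$.
\item If $t$ is kept, output $\Gamma(t)$ with uniform disk coordinates, labeled by the challenge bit.
\end{enumerate}
Since $v!=2^{o(k)}$, each proposed $t$ is within total variation distance $2^{-\Omega(k)}$ of uniform on $\R/T\Z$. The rejection step converts uniform time into uniform arc length. So, up to total variation distance $o(1)$, the kept points are independent and uniform on $M$. With probability $1-o(1)$ there are at least $n^a+v$ of them.

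The distinguisher runs the learner, within its time bound, on the first $n^a$ examples. It rounds the hypothesis to $\{0,1\}$, and accepts if the result errs on at most $v/4$ of the next $v$ examples.

In the pseudorandom case, every label is $f_y(x)$. With probability $3/4-o(1)$ the rounded hypothesis has error probability at most $4/100$, so the distinguisher accepts with probability at least $3/4-o(1)$. In the uniform case, the test labels are independent of the predictions, so it accepts with probability $o(1)$. This contradicts the assumption.
\end{proof}

\subsection{Locating the threshold}

\begin{proposition}\label{prop:value}
We have $\tau^*(B)^2=1/2$ and $9/32\le\tau^*(Q)^2\le9/26$.
\end{proposition}

The proposition follows from the next two claims.

\begin{claim}
The value $\tau=1/\sqrt2$ is feasible for the ball, and $\tau=3/\sqrt{32}$ is feasible for the cube.
\end{claim}
\begin{proof}
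We use random Fourier features~\cite{RR07}. Let $F$ be a real random variable with density $x^2e^{-x^2/2}/\sqrt{2\pi}$. Then
\[
\E F^2=3,\qquad\E F^4=15,\qquad\mu(t):=\E\cos(Ft)=(1-t^2)e^{-t^2/2}.
\]
In particular, $\mu(t)\le0$ for $|t|\ge1$. For each body we give a random curve $X$ in it with
\begin{equation}\label{eq:process}
\E\|X'\|^2=1,\qquad\E\|X''\|^2\le\tau^{-2},\qquad
\E\|X(s)-X(t)\|^2\ge4\tau^2\ \text{ for }|s-t|\ge\pi\tau.
\end{equation}

\paragraph{The ball.}
Let $X(t)=\sqrt2\,\big(\cos(Ft/\sqrt3),\sin(Ft/\sqrt3)\big)\in B_2$. Then $\E\|X'\|^2=1$ and $\E\|X''\|^2=5/3<2$. Also, $\E\|X(s)-X(t)\|^2=2-2\mu((s-t)/\sqrt3)$. This is at least $2$ once $|s-t|\ge\sqrt3$, and $\sqrt3<\pi/\sqrt2$.

\paragraph{The cube.}
We flatten the peaks of the cosine. Let
\[
\psi(x)=\frac{17\cos x-\cos3x}{16}=\frac{5\cos x-\cos^3x}{4}.
\]
The polynomial $(5y-y^3)/4$ increases on $[-1,1]$, so $|\psi|\le1$. Let $U$ be uniform on $[0,2\pi]$ and independent of $F$. Put $a=16/\sqrt{447}$ and $X(t)=\psi(aFt+U)\in Q_1$. Averaging first over $U$ and then over $F$ gives
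\[
\E (X')^2=3a^2\cdot\frac{289+9}{512}=1,\qquad
\E (X'')^2=15a^4\cdot\frac{289+81}{512}=\frac{710400}{199809}<\frac{32}{9},
\]
and
\[
\E(X(s)-X(t))^2=\frac{290-289\,\mu(a(s-t))-\mu(3a(s-t))}{256}.
\]
Once $|s-t|\ge1/a$, the last expression is at least $290/256>9/8=4\tau^2$. Since $1/a<1.33<\pi\tau$, this proves~\eqref{eq:process}.

\paragraph{Sampling.}
In both cases, each derivative of $X$ is bounded by a polynomial in $|F|$. So $X$ is a smooth unit-speed curve in the Hilbert space of square-integrable random vectors. By~\eqref{eq:process} and Lemma~\ref{lem:schur}, we have $\E\|X(s)-X(t)\|^2\ge h_\tau(|s-t|)^2$ for all $s,t$.

Now concatenate many independent copies of $X$. The squared norms in (R1)--(R3) are empirical means of continuous random functions with integrable envelopes. By the uniform law of large numbers, they converge to their expectations uniformly over $s,t\in[0,\ell]$. So enough copies give a $(\tau,\eta)$-rope, for any $\eta$ and $\ell$.
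\end{proof}

\begin{claim}
We have $\tau^*(B)^2\le1/2$ and $\tau^*(Q)^2\le9/26$.
\end{claim}
\begin{proof}
Let $0<\tau<\tau^*$. Apply Proposition~\ref{prop:manifold} with a value between $\tau$ and $\tau^*$, and shrink the result slightly. This gives smooth closed curves $\Gamma$ in the interior of $K_n$, with reach at least $\tau$ and length $\ell\to\infty$. Parametrize them by arc length, so that $\|\Gamma''\|\le1/\tau$ by Claim~\ref{cl:geodesic}.

Let $s$ and $t$ be independent and uniform. With probability $1-2\pi\tau/\ell$, their intrinsic distance is at least $\pi\tau$. So Lemma~\ref{lem:blw} gives
\begin{equation}\label{eq:plotkin}
\E\|\Gamma(t)\|^2\ge\tfrac12\,\E\|\Gamma(s)-\Gamma(t)\|^2\ge2\tau^2-o(1).
\end{equation}
In the ball the left side is at most $1$, which proves the first bound.

For the cube, we integrate by parts in the manner of Bernis~\cite{Ber96}. Let $x(t)$ be one coordinate of $\Gamma$, so that $|x|<1$, and let $g(y)=y/(1-y^2)$. By periodicity, $3\int g(x)(x')^2x''=-\int g'(x)(x')^4$. A direct computation gives $g'(y)-2g(y)^2=1/(1-y^2)$. Hence
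\[
0\le\int\Big(x''+\frac43g(x)(x')^2\Big)^2=\int(x'')^2-\frac89\int\frac{(x')^4}{1-x^2}.
\]
Now let $\E$ average over both the time and the coordinate. By Cauchy--Schwarz and~\eqref{eq:plotkin},
\[
1=\big(\E(x')^2\big)^2\le\E\frac{(x')^4}{1-x^2}\cdot\E(1-x^2)\le\frac{9}{8\tau^2}\big(1-2\tau^2+o(1)\big).
\]
Letting $\ell\to\infty$ gives $26\tau^2\le9$.
\end{proof}

\section{Putting the Pieces Together}\label{sec:last}

It remains to return to the usual Euclidean norm. The map $x\mapsto(\mathbf 1+x)/2$ sends $Q_n$ to $[0,1]^n$, and it turns normalized reach $\tau$ into Euclidean reach $\tau\sqrt n/2$. The map $x\mapsto x/\sqrt n$ sends $B_n$ to the unit ball, and it turns normalized reach $\tau$ into Euclidean reach $\tau$. Both maps preserve uniform distributions. After either change of variables, the networks $f_S$ and $f_y$ still lie in $\mathcal N_n$ for large $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
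Set $c^*=\tau^*(Q)/2$. Proposition~\ref{prop:value} gives $3/\sqrt{128}\le c^*\le3/\sqrt{104}$.

If $c<c^*$, we run the construction with $\tau=2c$. Proposition~\ref{prop:manifold} gives the reach and the length. Since $k=\Omega(n)$, Claims~\ref{cl:sq} and~\ref{cl:crypto} give the two hardness statements.

If $c>c^*$, let $\tau=\min\{2c,1\}$, which exceeds $\tau^*(Q)$. Claim~\ref{cl:diam} bounds the normalized intrinsic diameter by a constant, so Claim~\ref{cl:cover} applies with $J=1$. A network of constant depth with polynomial width and weights is $L$-Lipschitz for some $1\le L\le n^{O(1)}$. Taking $\rho=\varepsilon/(3L)$, Lemma~\ref{lem:nn} shows that $(n/\varepsilon)^{O(d)}$ examples suffice. The running time obeys a bound of the same form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Since $\tau^*(B)=1/\sqrt2$, the same argument handles every $\tau\ne1/\sqrt2$.

For $\tau=1/\sqrt2$, take a maximal subset of the manifold with pairwise distances at least $\sqrt2$. If it has more than one point, then its points are nonzero and have pairwise nonpositive inner products. There are at most $2n$ such vectors in $\R^n$~\cite{Ran55}. By maximality, every point of the manifold is at distance less than $2\tau$ from this subset. By Lemma~\ref{lem:blw}, it is then at intrinsic distance less than $\pi\tau$ from it. So Claim~\ref{cl:cover} applies with $J\le2n$ and $\Delta=\pi\tau$, and Lemma~\ref{lem:nn} again gives the bound $(n/\varepsilon)^{O(d)}$.
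\end{proof}

\end{document}
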